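\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,url}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pe}{P_e^{\mathrm{MAP}}}
\newcommand{\iid}{\textit{i.i.d.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{Analog Polarization for Arbitrary Sources:\\ Sharp Error Rates and Explicit Universal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the error probability of maximum a posteriori (MAP) estimation polarizes under the Hadamard transform for every \iid\ real source. For every nonconstant nonsingular source, with no further hypothesis, partial Hadamard compression with successive cancellation (SC) decoding attains the limit of Wu and Verd\'u with error probability $2^{-N^{1/2+o(1)}}$, and we determine the second-order term of the exponent. The previous guarantee was $O(N^{-p})$ for all $p$, under conditions on the variance, the atoms and the Fisher information. We also give explicit matrices that do not depend on the source, and a decoder that uses $O(N\log N)$ operations on real numbers. If the atoms have finite entropy, $O(N/\sqrt{\log N})$ measurements beyond the limit suffice, and this order cannot be improved in general. For singular sources, the threshold of the scheme can lie on either side of the information dimension.
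\end{abstract}

\section{Introduction}

\subsection{Related Works}
In lossless analog compression, a vector $\mathbf X\in\R^N$ with \iid\ entries must be recovered exactly, with high probability, from $M$ linear measurements. Wu and Verd\'u \cite{WV} showed that for a nonsingular source $X$ the least possible rate $M/N$ is the weight of the absolutely continuous component. This weight is the R\'enyi information dimension (RID) $d(X)$ whenever $H(\lfloor X\rfloor)<\infty$ \cite{Renyi}. Their matrices are random, as are the spatially coupled matrices of Donoho, Javanmard and Montanari \cite{DJM}.

Deterministic constructions come from Ar\i kan's polar codes \cite{Arikan}. Let $\mathbf Y=\mathsf H_n\mathbf X$ be the Hadamard transform of length $N=2^n$. Haghighatshoar, Abbe and Telatar \cite{HAT} proved that for a finitely supported integer source only $o(N)$ of the entropies $H(Y_k|Y^{k-1})$ stay away from zero. For nonsingular sources, Haghighatshoar and Abbe \cite{HA} showed that the conditional RID evolves like the erasure probability of a binary erasure channel. Li, Mahdavifar and Kang \cite{LMK} found the same recursion for sparse signals. They obtained error probability $O(2^{-N^\beta})$, $\beta<1/2$, for Bernoulli--Gaussian signals with a decoder that searches over submatrices.

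Our starting point is the work of Yuan \textit{et al.} \cite{Yuan}. They considered nonsingular sources with finite variance, finitely many atoms, and a continuous component of finite differential entropy and Fisher information. For these sources they proved that a fraction $1-d(X)-o(1)$ of the $Y_k$ can be predicted from $Y^{k-1}$ with error at most $N^{-p}$, for any fixed $p$, while a fraction $d(X)-o(1)$ is nearly unpredictable. It follows that SC decoding has error $O(N^{-p})$ at all rates above $d(X)$. To our knowledge this is the best guarantee for the scheme so far. Their rows depend on the source and are found by simulation. Their decoder operates on whole probability distributions, and they ask for a cheaper way to perform these operations.

Other work beyond finite alphabets treats Gaussian limits for continuous sources \cite{MYYZ}, erasure distributions on countable alphabets \cite{SIF}, and sources on compact groups \cite{SGKW}. For binary channels, the error exponent $1/2$ is due to Ar\i kan and Telatar \cite{AT}, and its second-order term to Hassani, Mori, Tanaka and Urbanke \cite{HMTU}.

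\subsection{Contributions}
We remove all hypotheses from the polarization theorem of \cite{Yuan} and find the true speed of polarization for nonsingular sources. The main proof does not track entropy. It builds an estimate of $Y_k$ in four steps. Intersecting two finite lists confines the estimation error to a finitely generated group, apart from outliers. A weighted vote makes the outliers very rare. Averaging then shrinks the error until rounding removes it. Finally, a second vote amplifies the reliability.

The results are as follows.
\begin{itemize}
\item The MAP error polarizes for every real source, with a threshold $\delta(X)$ that equals the limit of \cite{WV} for nonsingular sources (Theorem \ref{thm:polar}).
\item For all nonconstant nonsingular sources, we determine the best error probability of SC decoding up to the second-order term of the exponent (Theorem \ref{thm:sc}).
\item Explicit matrices attain this performance simultaneously for all sources with a given bound on the nonatomic mass, with $O(N\log N)$ real operations (Theorem \ref{thm:explicit}).
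\item For atoms of finite entropy, the excess number of measurements is $O(N/\sqrt{\log N})$. This is the exact order for every nonconstant discrete source of finite entropy, which sharpens the $o(N)$ of \cite{HAT}. For sources with one atom the excess is $O(N^{1-c})$ (Theorem \ref{thm:gap}).
\item The identity $\delta(X)=d(X)$ fails in both directions for singular sources (Section \ref{sec:singular}).
\end{itemize}
Our lower bounds on the error and on the excess concern SC decoding from rows of $\mathsf H_n$. They are not bounds for arbitrary linear schemes.

\subsection{Notations and Paper Outline}
Logarithms are to base 2, $h_2$ is the binary entropy function, and $\bar\Phi(t)$ is the probability that a standard Gaussian exceeds $t$. We write $y^k=(y_1,\dots,y_k)$ and
\begin{equation}
\epsilon_n(t):=2^{-2^{(n+t\sqrt n)/2}},\qquad t\in\R.
\end{equation}
A binary word $b$ has length $\ell(b)$, number of ones $|b|$, and height $\hgt(b)=2|b|-\ell(b)$. An index $k\in[N]=\{1,\dots,N\}$ is identified with the word $b$ of length $n$ that is the binary expansion of $k-1$. Throughout, $B=B_1B_2\cdots$ is a sequence of independent fair bits and $B^n$ is its prefix of length $n$. A prime on a random variable denotes an independent copy.

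Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:polar} derives polarization from an absorption theorem, and Section \ref{sec:comp} applies it to compression. Section \ref{sec:singular} treats singular sources. The absorption theorem is proved in Section \ref{sec:abs}, and Section \ref{sec:concl} lists open problems. The appendices contain the bounds on the number of measurements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lossless Analog Compression}
Let $\alpha_c,\alpha_d,\alpha_s$ be the weights of the absolutely continuous, discrete and singular continuous parts of $P_X$. The source is \emph{nonsingular} if $\alpha_s=0$. In that case, for every error tolerance in $(0,1)$, the least asymptotic rate of a linear encoder with a Borel decoder is $\alpha_c$ \cite[Theorem 6]{WV}. The RID is $d(X)=\lim_i H(\lfloor 2^iX\rfloor)/i$ when the limit exists.

\subsection{MAP Estimation and Diffuse Mass}
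A \emph{pair} $W=\langle U|V\rangle$ consists of a real random variable $U$ and a random vector $V$. We write $\langle X\rangle$ when $U=X$ and $V$ is absent. An \emph{estimate} is a Borel function of $V$. A \emph{list} $\mathcal L$ is a finite tuple of estimates, and its \emph{miss probability} is $\P(U\notin\mathcal L)$.

\begin{definition}
The MAP error and the diffuse mass of $W$ are
\begin{equation}
\Pe(W):=\inf_{\widehat U}\P(U\ne\widehat U),\qquad \rho(W):=\inf_{\mathcal L}\P(U\notin\mathcal L).
\end{equation}
\end{definition}

The atoms of $P_{U|V=v}$ can be enumerated by Borel functions of $v$ \cite[Ch.~1]{Kallenberg}. Hence the first infimum is attained by a heaviest atom, and $\rho(W)$ is the expected mass of the nonatomic part of $P_{U|V}$. Clearly $\rho(W)\le\Pe(W)$. We put $\rho(X):=\rho(\langle X\rangle)=\alpha_c+\alpha_s$.

\subsection{Squaring and Doubling}
We use the following pathwise form of the argument in \cite{AT}. For a finite or infinite word $b$, let
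\begin{equation}
\kappa(b):=\sum_{j:\,b_j=0}2^{-(b_1+\dots+b_j)}.
\end{equation}
Passing to a prefix does not increase $\kappa$.

\begin{proposition}\label{prop:kappa}
If nonnegative numbers satisfy $x_\emptyset\le2^{-L}$, $x_{b0}\le2x_b$ and $x_{b1}\le x_b^2$, then
\begin{equation}\label{eq:kappa}
x_b\le 2^{-2^{|b|}(L-\kappa(b))}.
\end{equation}
Moreover, $\E\kappa(B)=2$ and $\E(3/2)^{\kappa(B)/2}\le2$.
\end{proposition}
\begin{IEEEproof}
Since $\kappa(b0)=\kappa(b)+2^{-|b|}$ and $\kappa(b1)=\kappa(b)$, induction gives \eqref{eq:kappa}. Next, $\kappa(B)=\sum_{i\ge0}2^{-i}G_i$, where the lengths $G_i$ of the successive runs of zeros satisfy $\P(G_i=g)=2^{-g-1}$ for $g\ge0$. We have $\E G_i=1$ and $\E(3/2)^{G_i}=2$. As $\kappa(B)/2$ is a convex combination of the $G_i$, Jensen's inequality gives the last claim.
\end{IEEEproof}

\subsection{The Erasure Process}
For $p\in[0,1]$, define
\begin{equation}
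z_p(\emptyset)=p,\qquad z_p(b0)=2z_p(b)-z_p(b)^2,\qquad z_p(b1)=z_p(b)^2 .
\end{equation}
Each $z_p(b)$ is continuous and increasing in $p$. The martingale $z_n=z_p(B^n)$ converges almost surely to $z_\infty\in\{0,1\}$, and $\P(z_\infty=1)=p$ \cite{Arikan}. Estimates of the following kind are well known (see \cite{GX}).

\begin{proposition}\label{prop:bec}
We have $\E\sqrt{z_n(1-z_n)}\le\frac12(\sqrt3/2)^n$. For each $\beta\in(0,1/2)$ there is $c>0$ such that
$\P(z_\infty=0,\ z_n>2^{-2^{\beta n}})=O(2^{-cn})$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:bec}.
\end{IEEEproof}

\section{Polarization of Error Probability for Arbitrary Sources}\label{sec:polar}
Let $\mathsf H_n$ be the $n$-th Kronecker power of $2^{-1/2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$, with rows in bit-reversed order. Equivalently, if $\mathbf y$ and $\tilde{\mathbf y}$ are the transforms of the two halves of a vector, then entries $2k-1$ and $2k$ of its transform are $(y_k+\tilde y_k)/\sqrt2$ and $(y_k-\tilde y_k)/\sqrt2$. Let $\mathbf Y=\mathsf H_n\mathbf X$, write $Q(k)=Q(b)=\Pe(\langle Y_k|Y^{k-1}\rangle)$, and set
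\begin{equation}
\mathcal D_n(t)=\{k:Q(k)\le\epsilon_n(t)\},\qquad \mathcal C_n(t)=\{k:Q(k)\ge1-\epsilon_n(t)\}.
\end{equation}
Call $X$ \emph{nondegenerate} if $\alpha_c>0$ or $X$ has at least two atoms. Every nonconstant nonsingular source is nondegenerate.

\begin{theorem}[Polarization of Error Probability]\label{thm:polar}
For every real random variable $X$ there is $\delta=\delta(X)\in[\alpha_c,\alpha_c+\alpha_s]$ with the following properties.
\begin{enumerate}
\item For all $\beta\in(0,1/2)$ and $\varepsilon\in(0,1)$,
\begin{equation}
\lim_{n\to\infty}\frac{|\{k:Q(k)\le2^{-N^\beta}\}|}{N}=1-\delta,\qquad
\lim_{n\to\infty}\frac{|\{k:Q(k)\ge1-\varepsilon\}|}{N}=\delta .
\end{equation}
\item For all $t\in\R$, $\liminf_n|\mathcal D_n(t)|/N\ge(1-\delta)\bar\Phi(t)$. If $X$ is nondegenerate, then
\begin{equation}
\lim_{n\to\infty}|\mathcal D_n(t)|/N=(1-\delta)\bar\Phi(t).
\end{equation}
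\item If $X$ is nonsingular, then $\delta=\alpha_c$. If also $\alpha_c<1$, then $\lim_n|\mathcal C_n(t)|/N=\delta\,\bar\Phi(t)$ for all $t\in\R$. If $\alpha_c=1$, every $Q(k)$ equals $1$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem III.1]{Yuan}. The next three subsections prepare the proof, which is given in Section \ref{sec:mainproof}.

\subsection{Tree-like Evolution of Pairs}
As in \cite{HAT}, it is convenient to replace the Hadamard kernel by $(u,u')\mapsto(u+u',u)$. For $W=\langle U|V\rangle$, put $S=U+U'$ and
\begin{equation}
W^0:=\langle S|V,V'\rangle,\qquad W^1:=\langle U|S,V,V'\rangle .
\end{equation}
Iterating along a word $b$ of length $n$ gives a pair $W^b=\langle U_b|V_b\rangle$. It is a linear function of $N$ independent copies of $(U,V)$, which we collect in $(\mathbf U,\mathbf V)$. Define estimates $\psi_b$ for $W^b$ by
\begin{equation}\label{eq:psi}
\psi_\emptyset=0,\qquad\psi_{b0}=\psi_b+\psi_b',\qquad\psi_{b1}=\tfrac12(\psi_b-\psi_b'+S_b),\qquad S_b=U_b+U_b' .
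\end{equation}

\begin{proposition}\label{prop:tree}
If $b$ corresponds to the index $k$, then
\begin{equation}\label{eq:had}
U_b-\psi_b=2^{-\hgt(b)/2}(\mathsf H_n\mathbf U)_k ,
\end{equation}
and $V_b$ and $(\mathbf V,(\mathsf H_n\mathbf U)^{k-1})$ determine each other. In particular, $\langle X\rangle^b$ and $\langle Y_k|Y^{k-1}\rangle$ have the same MAP error and diffuse mass.
\end{proposition}
\begin{IEEEproof}
The difference $\xi_b=U_b-\psi_b$ satisfies $\xi_{b0}=\xi_b+\xi_b'$ and $\xi_{b1}=(\xi_b-\xi_b')/2$, which gives \eqref{eq:had} by induction. Also by induction, $V_{b0}=(V_b,V_b')$ is equivalent to the side information together with the first $2k-2$ entries of the next transform. Given these, $S_b$ is equivalent to entry $2k-1$.
\end{IEEEproof}

Put $Q_n=Q(B^n)$ and $\rho_n=\rho(\langle X\rangle^{B^n})$. The fractions in Theorem \ref{thm:polar} are probabilities of events about $Q_n$.

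\subsection{Polarization of Diffuse Mass}
For nonsingular sources, the next proposition reduces to the recursion of \cite{HA,LMK}.

\begin{proposition}\label{prop:rho}
For every $X$ and $b$,
\begin{equation}\label{eq:sandwich}
z_{\alpha_c}(b)\le\rho(\langle X\rangle^b)\le z_{\rho(X)}(b).
\end{equation}
The process $\rho_n$ is a supermartingale and converges almost surely to a limit $\rho_\infty\in\{0,1\}$.
\end{proposition}
\begin{IEEEproof}
If $\mathcal L$ is a list for $W$ with miss probability $p$, then
\begin{equation}\label{eq:lists}
\mathcal L+\mathcal L'\qquad\text{and}\qquad\mathcal L\cup(S-\mathcal L')
\end{equation}
are lists for $W^0$ and $W^1$ with miss probabilities at most $2p-p^2$ and $p^2$. Hence $\rho(W^1)\le\rho(W)^2$. The atomic mass of a convolution is the product of the atomic masses, so $\rho(W^0)=2\rho(W)-\rho(W)^2$. This proves the upper bound and the supermartingale property. Thus $\rho_n$ converges. It increases by $\rho_n(1-\rho_n)$ at each of the infinitely many zeros of $B$, so the limit is $0$ or $1$.

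For the lower bound, call an event $E$ \emph{smooth} for $W$ if the law of $(U,V)$ restricted to $E$ is absolutely continuous with respect to $\mathrm{Leb}\otimes\nu$ for some $\sigma$-finite $\nu$. The graph of an estimate is null for this measure, so $\rho(W)\ge\P(E)$. The map $(u,u')\mapsto(u+u',u')$ preserves $\mathrm{Leb}\otimes\mu$ for every $\sigma$-finite $\mu$. Therefore $E$ and $E'$, and hence $E\cup E'$, are smooth for $W^0$. The map $(u,u')\mapsto(u,u+u')$ preserves planar Lebesgue measure, so $E\cap E'$ is smooth for $W^1$. Since $\langle X\rangle$ has a smooth event of probability $\alpha_c$, induction finishes the proof.
\end{IEEEproof}

We define
\begin{equation}
\delta(X):=\P(\rho_\infty=1)=\lim_{n\to\infty}\E\rho_n .
\end{equation}
Taking expectations in \eqref{eq:sandwich} gives $\alpha_c\le\delta(X)\le\alpha_c+\alpha_s$.

\subsection{Absorption along Regular Words}
A pair with small diffuse mass may still have MAP error close to $1$. We show that this error is absorbed along a class of words that does not depend on the pair.

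\begin{definition}[Regular Word]
Let $K,m$ be positive integers. A word $c$ is \emph{$(K,m)$-regular} if it is a concatenation $c_1c_2c_3$ of words such that
\begin{enumerate}
\item $\ell(c_1)=m$, $|c_1|\ge m/3$ and $\kappa(c_1)\le K$;
\item $\ell(c_2)\le m^3$, $\hgt(c_2)=4m$, and all proper prefixes of $c_2$ have smaller height;
\item $\kappa(c_3)\le K$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:regular}
With probability at least $1-4/K-O(m^{-1/2})$, all prefixes of $B$ of length at least $m+m^3$ are $(K,m)$-regular.
\end{proposition}
\begin{IEEEproof}
By Proposition \ref{prop:kappa}, Markov's inequality and the strong Markov property, each condition on $\kappa$ fails with probability at most $2/K$. The condition $|c_1|\ge m/3$ fails with exponentially small probability. By the reflection principle, a simple random walk stays below $4m$ for $m^3$ steps with probability $O(m/\sqrt{m^3})$.
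\end{IEEEproof}

\begin{theorem}[Absorption]\label{thm:abs}
Let $\eta_K=4^{-K-2}$, and let $W$ be any pair with $\rho(W)<\eta_K/2$. There is $m_0=m_0(W,K)$ such that for all $m\ge m_0$ and all $(K,m)$-regular words $c$,
\begin{equation}\label{eq:abs}
\Pe(W^{1c})\le2^{-2^{|c|-m-m^3}} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:abs}.
\end{IEEEproof}

The next proposition shows that the dependence on the number of ones is correct.

\begin{proposition}\label{prop:lower}
If $X$ is nondegenerate, there is $q\in(0,1)$ with $Q(b)\ge q^{2^{|b|}}$ for all $b$. If $X$ has an atom of mass $q$, then $1-Q(b)\ge q^{2^{\ell(b)-|b|}}$.
\end{proposition}
\begin{IEEEproof}
If $\alpha_c>0$, then $Q(b)\ge z_{\alpha_c}(b)\ge\alpha_c^{2^{|b|}}$. Otherwise let $x_0\ne x_1$ be atoms of mass at least $q$. Define vectors $w_\emptyset=(1)$, $w_{b0}=(w_b,\mathbf 0)$ and $w_{b1}=(w_b,-w_b)$. By induction, $w_b$ has $2^{|b|}$ nonzero entries, all equal to $\pm1$, and the linear maps $U_b,V_b$ satisfy $U_b(w_b)=1$ and $V_b(w_b)=0$.

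Condition on the entries of $\mathbf X$ outside the support of $w_b$. There are two ways to fill the support with $x_0,x_1$ that differ by $(x_1-x_0)w_b$. Each has probability at least $q^{2^{|b|}}$. They give the same $V_b$ and different $U_b$, so any estimate is wrong on one of them.

The second claim holds because $U_b$ is a sum of $2^{\ell(b)-|b|}$ entries of $\mathbf X$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:polar}}\label{sec:mainproof}
On $\{\rho_\infty=1\}$ we have $Q_n\ge\rho_n\to1$. We claim that, almost surely on $\{\rho_\infty=0\}$, there is a finite random $C$ such that
\begin{equation}\label{eq:as}
Q_n\le2^{-2^{|B^n|-C}}\quad\text{for all large }n.
\end{equation}
Fix $K$, and let $\tau$ be the first $j\ge1$ with $\rho_{j-1}<\eta_K/2$ and $B_j=1$. It is almost surely finite on $\{\rho_\infty=0\}$. For each possible value $a1$ of $B^\tau$, choose $m\ge m_0(\langle X\rangle^a,K)$ so large that the probability in Proposition \ref{prop:regular} is at least $1-5/K$. The bits after $\tau$ are independent and fair. So, given $B^\tau=a1$, Theorem \ref{thm:abs} yields \eqref{eq:as} with probability at least $1-5/K$. Since $K$ is arbitrary, the claim follows. Part 1 is now a consequence of $|B^n|/n\to1/2$.

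For every event $E$ determined by $B$ and every sequence $u_n=o(\sqrt n)$,
\begin{equation}\label{eq:clt}
\P\big(E,\ |B^n|\ge(n+t\sqrt n)/2+u_n\big)\to\P(E)\bar\Phi(t).
\end{equation}
This is the central limit theorem if $E$ depends on finitely many bits, and the general case follows by approximation. Take $E=\{\rho_\infty=0\}$. With $u_n=n^{1/4}$, \eqref{eq:as} gives the lower bound in part 2. With $u_n=-n^{1/4}$, Proposition \ref{prop:lower} gives the matching upper bound.

If $X$ is nonsingular, \eqref{eq:sandwich} shows that $\rho_n=z_n:=z_{\alpha_c}(B^n)$. Thus $\delta=\alpha_c$ and $1-Q_n\le1-z_n$, which settles the case $\alpha_c=1$. Let $\alpha_c<1$. The quantity $1-z_n$ is squared by a zero and at most doubled by a one. Apply Proposition \ref{prop:kappa}, with the bits exchanged, from the first time that $1-z_n\le2^{-K-1}$, and let $K\to\infty$. This shows that almost surely on $\{\rho_\infty=1\}$ we have $1-Q_n\le2^{-2^{n-|B^n|-C}}$ for a finite random $C$ and all large $n$. Proposition \ref{prop:lower} gives a reverse bound of the same form. Part 3 follows from \eqref{eq:clt} with the bits exchanged. \hfill$\blacksquare$

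\section{Partial Hadamard Compression and SC Decoding}\label{sec:comp}
We use the scheme of \cite{Yuan}. The encoder keeps the entries $Y_k$ with $k$ in a reserved set $\mathcal A\subset[N]$. An \emph{SC decoder} processes $k=1,\dots,N$ in order. It sets $\hat y_k=y_k$ for $k\in\mathcal A$, and $\hat y_k=\phi_k(\hat y^{k-1})$ otherwise, where the $\phi_k$ are Borel rules. Its output is $\mathsf H_n^{-1}\hat{\mathbf y}$. It fails exactly when $Y_k\ne\phi_k(Y^{k-1})$ for some $k\notin\mathcal A$, so its error probability $P_e$ satisfies
\begin{equation}\label{eq:union}
\max_{k\notin\mathcal A}Q(k)\le P_e\le\sum_{k\notin\mathcal A}\P\big(Y_k\ne\phi_k(Y^{k-1})\big).
\end{equation}
For MAP rules, the terms of the sum are the $Q(k)$.

\subsection{Achieving the Limit with the Optimal Error Probability}

\begin{theorem}\label{thm:sc}
Let $X$ be any source, $\delta=\delta(X)$, and $|\mathcal A|=\lceil RN\rceil$. If $R<\delta$, then $P_e\to1$ for every choice of $\mathcal A$ and every SC decoder. If $\delta<R<1$, define $t^*$ by $(1-\delta)\bar\Phi(t^*)=1-R$. Then the following hold for all large $n$.
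\begin{enumerate}
\item For fixed $t<t^*$, reserving the indices with the largest $Q(k)$ and using MAP rules gives $P_e\le\epsilon_n(t)$.
\item For fixed $t>t^*$ and nondegenerate $X$, every $\mathcal A$ and every SC decoder have $P_e>\epsilon_n(t)$.
\end{enumerate}
In particular, for nonconstant nonsingular $X$ and $\alpha_c<R<1$, the best error probability satisfies
\begin{equation}
\log\log\frac1{P_e}=\frac n2+\frac{\sqrt n}{2}\,\bar\Phi^{-1}\!\left(\frac{1-R}{1-\alpha_c}\right)+o(\sqrt n).
\end{equation}
\end{theorem}
\begin{IEEEproof}
We combine \eqref{eq:union} with Theorem \ref{thm:polar}. If $R<\delta$, then for each $\varepsilon>0$ and large $n$ some discarded index has $Q(k)\ge1-\varepsilon$. If $t<t_1<t^*$, then eventually $|\mathcal D_n(t_1)|\ge(1-R)N$, so $P_e\le N\epsilon_n(t_1)\le\epsilon_n(t)$. If $t>t^*$ and $X$ is nondegenerate, then eventually $|\mathcal D_n(t)|<N-|\mathcal A|$, so some discarded index lies outside $\mathcal D_n(t)$.
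\end{IEEEproof}

\subsection{Explicit Universal Matrices and Fast Decoding}
Fix $p\in[0,1)$, $t\in\R$ and positive integers $J,K$, and put $m=\lfloor n^{1/7}\rfloor$. Let $\mathcal G_n$ consist of the words $b=a1c$ of length $n$ such that
\begin{itemize}
\item $a1$ is the shortest prefix of $b$ that ends in $1$ and has $z_p(a)<\eta_K/2$, and $\ell(a1)\le J$;
\item $c$ is $(K,m)$-regular;
\item $|b|\ge(n+t\sqrt n)/2+J+m+m^3+1$.
\end{itemize}
Membership is decided in one pass over the $n$ bits of $b$. The reserved set is $\mathcal A_n=[N]\setminus\mathcal G_n$.

\begin{theorem}\label{thm:explicit}
Let $0\le p<R<1$ and $(1-p)\bar\Phi(t)>1-R$. There are $J,K$, depending only on $p,R,t$, such that $|\mathcal A_n|\le RN$ for large $n$ and the following holds. For every source with $\rho(X)\le p$ there are SC decoders for the sets $\mathcal A_n$ with $P_e\le\epsilon_n(t)$ for all large $n$. These decoders use $O(N\log N)$ arithmetic operations and comparisons on real numbers, and depend on $X$ only through finitely many constants. The same error bound holds for MAP rules.
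\end{theorem}
\begin{IEEEproof}
Let $E_J$ be the event that $B$ has a prefix $a1$ as in the first condition. Since $z_p(B^n)\to0$ with probability $1-p$, we have $\lim_J\P(E_J)\ge1-p$. By \eqref{eq:clt} and Proposition \ref{prop:regular},
\begin{equation}
\liminf_n|\mathcal G_n|/N\ge\P(E_J)\bar\Phi(t)-4/K .
\end{equation}
Choose first $K$ and then $J$ so that the right side exceeds $1-R$.

If $\rho(X)\le p$, then $\rho(\langle X\rangle^a)\le z_p(a)<\eta_K/2$ for each of the finitely many words $a$ that occur. For large $n$, Theorem \ref{thm:abs} therefore applies to every $b\in\mathcal G_n$. As $|c|\ge|b|-J$, it provides an estimate with error at most $\epsilon_n(t)^2$. By \eqref{eq:union}, $P_e\le N\epsilon_n(t)^2\le\epsilon_n(t)$, both for these estimates and for MAP rules. The operation count is proved in Section \ref{sec:complexity}.
\end{IEEEproof}

\textbf{Remark:} The length from which the error bound holds, and the constant in the operation count, depend on the source. The statement is asymptotic and assumes exact real arithmetic at unit cost.

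\subsection{The Number of Measurements}
Let $M_n(\varepsilon)$ be the least $|\mathcal A|$ for which some SC decoder has $P_e\le\varepsilon$.

\begin{theorem}\label{thm:gap}
Let $\beta\in(0,1/2)$ and $\rho=\rho(X)$.
\begin{enumerate}
\item If the discrete part of $X$ has finite entropy, then
\begin{equation}
M_n(2^{-N^\beta})\le\rho N+O\big(N/\sqrt{\log N}\big).
\end{equation}
\item For every nonconstant discrete source there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:gaplower}
M_n(c)\ge\rho N+cN/\sqrt{\log N},
\end{equation}
where $\rho=0$. For each $\rho\in(0,1)$, \eqref{eq:gaplower} also holds for some nonsingular source with $d(X)=\rho$ and finitely many atoms.
\item If $X$ has at most one atom, then $Q(b)\le N\sqrt{z_\rho(b)}$ for every $b$, and $M_n(2^{-N^\beta})\le\rho N+O(N^{1-c})$ for some $c=c(\beta)>0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendices \ref{app:upper}, \ref{app:lower} and \ref{app:sparse}.
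\end{IEEEproof}

\textbf{Remark:} For discrete sources of finite entropy, \cite[Lemma VI.2]{Yuan} bounds the fraction of indices with entropy above $N^{-\lambda}$ by $\varepsilon+O(1/\sqrt n)$, with a constant that depends on $\varepsilon$ and $\lambda$. Part 1 has no additive $\varepsilon$ and covers mixed sources.

\section{Hadamard Transform of Singular Distributions}\label{sec:singular}
One might hope that $\delta(X)=d(X)$ for every bounded source whose RID exists. The following examples show that neither inequality holds. Let $\omega=(\omega_1,\omega_2,\dots)$ be independent fair bits.

\begin{proposition}
Let $X=\sum_ja_j\omega_j$ with $a_j>\sum_{i>j}a_i>0$. Then $\delta(X)=1$, and if even one row of $\mathsf H_n$ is discarded, every decoder fails almost surely. This applies to the Cantor distribution ($a_j=2\cdot3^{-j}$, $d(X)=1/\log3$) and to $a_j=2^{-j^2}$, for which $d(X)=0$.
\end{proposition}
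\begin{IEEEproof}
Let $w\in\{\pm1\}^N$ be the sign pattern of row $k$. Let $\mathcal J$ be the set of $j$ for which the $j$-th bits of $X_1,\dots,X_N$ form the vector $(\mathbf1+w)/2$ or $(\mathbf1-w)/2$. This set is almost surely infinite. Given $\mathcal J$ and all bits at other positions, $\mathbf X$ is a fixed vector plus $\frac12w\sum_{j\in\mathcal J}\pm a_j$, with independent fair signs. Under this conditioning, $Y_i$ is constant for $i\ne k$. Distinct sign sequences give distinct values of $Y_k$, so $Y_k$ has no atoms. Hence every list computed from $(Y_i)_{i\ne k}$ misses $Y_k$ almost surely.
\end{IEEEproof}

The next construction is in the spirit of the sets of full dimension without linear relations in \cite{Mathe}.

\begin{proposition}
There is a source $X\in[0,1]$ with $d(X)=1$ and $\delta(X)=0$.
\end{proposition}
\begin{IEEEproof}
Let $u_1,u_2,\dots$ list every finite binary word infinitely often. We prescribe the binary digits of $X$. For each $j\ge1$, reserve the positions $j^3+1,\dots,j^3+2j$. At position $j^3+j$ write $1$ if $\omega$ begins with $u_j$, and $0$ otherwise. Write $0$ at the other reserved positions, and fill the unreserved positions with $\omega$. The reserved positions have density zero, so $d(X)=1$.

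If $2^j>N$, then $\lfloor2^{j^3+j}\sum_{i\le N}X_i\rfloor\bmod2^j$ is the number of $i$ whose bit sequence begins with $u_j$. Thus $Y_1$ determines, in a Borel way, the multiset of the $N$ bit sequences, and hence $\mathbf X$ up to a permutation. For $k\ge2$, a list of $N!$ functions of $Y^{k-1}$ therefore contains $Y_k$. It follows that $\E\rho_n\le1/N$.
\end{IEEEproof}

\section{Proof of the Absorption Theorem}\label{sec:abs}
We first state three lemmas and deduce Theorem \ref{thm:abs}. The first lemma replaces a list, whose entries may depend on $V$ in any way, by a single estimate whose error lies in a fixed countable set.

\begin{lemma}[Intersection]\label{lem:int}
Let $(\phi_1(V),\dots,\phi_L(V))$ be a list for $W$ with miss probability $p$. Let $\mathcal K$ be the countable set of all atoms of the random variables $\phi_i(V)-\phi_j(V)$. Then $W^1$ has an estimate $\widehat U$ with $\P(U-\widehat U\notin\mathcal K)\le2p$.
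\end{lemma}

A \emph{gauge} is a Borel function $\|\cdot\|:\R\to[0,\infty]$ that is even, subadditive and zero at $0$.

\begin{lemma}[Voting]\label{lem:vote}
Let $\|\cdot\|$ be a gauge and $s,L\ge0$. Suppose that $W$ has an estimate with $\P(\|U-\widehat U\|>s)\le4^{-L-1}$. Then every $W^b$ has an estimate with
\begin{equation}
\P\big(\|U_b-\widehat U_b\|>3^{\ell(b)}s\big)\le2^{-2^{|b|}(L-\kappa(b))}.
\end{equation}
In particular, with the absolute value as gauge, $s=0$ and $L=K+1$,
\begin{equation}\label{eq:local}
\Pe(W)\le\eta_K\ \text{ and }\ \kappa(b)\le K\quad\Longrightarrow\quad\Pe(W^b)\le2^{-2^{|b|}} .
\end{equation}
\end{lemma}

A finitely generated subgroup $\Lambda\subset\R$ is torsion-free, so it has a $\Z$-basis $g_1,\dots,g_q$. For $x\in\Lambda$, let $[x]\in\Z^q$ be its coordinate vector and $\|x\|_\Lambda$ the Euclidean norm of $[x]$. With $\|x\|_\Lambda=\infty$ outside $\Lambda$, this is a gauge.

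\begin{lemma}[Averaging]\label{lem:avg}
Suppose that $W$ has an estimate with $\P(\|U-\widehat U\|_\Lambda>s)\le\eta$. If $\hgt(b)>0$, then
\begin{equation}
\Pe(W^b)\le2^{\ell(b)}\eta+4s^22^{-\hgt(b)} .
\end{equation}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:abs}]
Choose a list for $W$ with miss probability below $\eta_K/2$. By Lemma \ref{lem:int}, $W^1$ has an estimate whose error lies in $\mathcal K$ with probability greater than $1-\eta_K$. The same is then true for some finite subset of $\mathcal K$. Let $\Lambda$ be the group generated by this subset, and let $s$ be the largest gauge of its elements. Then
\begin{equation}
\P(\|U-\widehat U\|_\Lambda>s)\le\eta_K ,
\end{equation}
and $\Lambda,s$ depend only on $W$, $K$ and the list.

Let $c=c_1c_2c_3$ be regular. Lemma \ref{lem:vote} with $L=K+1$ gives an estimate for $W^{1c_1}$ whose error has gauge above $3^ms$ with probability at most $2^{-2^{m/3}}$. Lemma \ref{lem:avg} then gives
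\begin{equation}
\Pe(W^{1c_1c_2})\le2^{m^3-2^{m/3}}+4s^2(9/16)^m .
\end{equation}
Choose $m_0$ so that the right side is at most $\eta_K$ for $m\ge m_0$. By \eqref{eq:local}, $\Pe(W^{1c})\le2^{-2^{|c_3|}}$. Finally, $|c_3|\ge|c|-m-m^3$.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:int}}
Take the lexicographically first $(i,j)$ with $\phi_i(V)+\phi_j(V')=S$, and put $\widehat U=\phi_i(V)$. If there is none, put $\widehat U=0$. With probability at least $1-2p$, we have $U=\phi_e(V)$ and $U'=\phi_f(V')$ for some $e,f$. In that case $(i,j)$ exists, and
\begin{equation}
U-\widehat U=\phi_e(V)-\phi_i(V)=\phi_j(V')-\phi_f(V').
\end{equation}
For each of the finitely many fixed quadruples $(e,f,i,j)$, the last two differences are independent. By Fubini's theorem, the probability that they coincide at a point that is not an atom of the first is zero. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:vote}}
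We attach a weight $r\ge0$ to each estimate, and update it as in min-sum decoding and in the majority vote of Boyer and Moore \cite{BM}. Chisnevski, Tal and Shamai \cite{CTS} proved fast polarization for binary min-sum decoding. Here the alphabet is $\R$, and agreement is tested up to a growing tolerance.

Start with $(\widehat U,r)=(\widehat U,1)$, and let $s_j=3^js$. Two copies $(\widehat U,r)$ and $(\widehat U',r')$ at depth $j$ are combined as follows.
\begin{itemize}
\item For a zero, output $\widehat U+\widehat U'$ with weight $\min(r,r')$.
\item For a one, the candidates are $\widehat U$ with weight $r$, and $S-\widehat U'$ with weight $r'$. Output the heavier one, taking the first in a tie. The new weight is $r+r'$ if $\|\widehat U+\widehat U'-S\|\le2s_j$, and $|r-r'|$ otherwise.
\end{itemize}
Call an estimate at depth $j$ \emph{accurate} if its error has gauge at most $s_j$. Its signed weight $\sigma$ is $r$ if it is accurate, and $-r$ if not. We claim that
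\begin{equation}\label{eq:sigma}
\sigma_{b0}\ge\min(\sigma_b,\sigma_b'),\qquad\sigma_{b1}\ge\sigma_b+\sigma_b' .
\end{equation}

Consider a zero. If both inputs are accurate, so is the output, and equality holds. If, say, the first is inaccurate, then $\sigma_{b0}\ge-\min(r,r')\ge-r=\sigma_b$.

Consider a one. The errors of the two candidates are $U-\widehat U$ and $-(U'-\widehat U')$. There are three cases.
\begin{enumerate}
\item Both inputs are inaccurate. Then $\sigma_{b1}\ge-(r+r')=\sigma_b+\sigma_b'$.
\item Some input is accurate and the test succeeds. Then both candidates are within $3s_j$ of $U$, so $\sigma_{b1}=r+r'$.
\item Some input is accurate and the test fails. Then exactly one is accurate. Let $r_+$ be its weight and $r_-$ the other weight. If $r_+>r_-$, the output is accurate and $\sigma_{b1}=r_+-r_-$. Otherwise $\sigma_{b1}\ge-|r_+-r_-|=r_+-r_-$.
\end{enumerate}
This proves \eqref{eq:sigma}.

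Let $\lambda=2^{-L-1}$ and $x_b=\E\lambda^{\sigma_b}$. Then $x_\emptyset\le\lambda+\lambda^2/\lambda=2^{-L}$. By \eqref{eq:sigma} and independence, $x_{b0}\le2x_b$ and $x_{b1}\le x_b^2$. An inaccurate estimate has $\sigma_b\le0$, which has probability at most $x_b$. Proposition \ref{prop:kappa} completes the proof. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:avg}}
We propagate an estimate together with a correction $v\in\R^q$, starting from $(\widehat U,0)$. The outputs for a zero and for a one are, respectively,
\begin{equation}\label{eq:avg}
\big(\widehat U+\widehat U',\ v+v'\big)\qquad\text{and}\qquad\Big(\widehat U,\ \tfrac12\big(v-v'+[S-\widehat U-\widehat U']\big)\Big).
\end{equation}
Let $\ell=\ell(b)$. When $\|x\|_\Lambda>2^\ell s$, any fixed convention may be used for $[x]$. At the end, round each coordinate of $v$ to a nearest integer and add the corresponding element of $\Lambda$ to the estimate.

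Let $G$ be the event that all $2^\ell$ input errors have gauge at most $s$, so that $\P(G^c)\le2^\ell\eta$. Let $\xi_i$ be the coordinate vector of the $i$-th input error if its gauge is at most $s$, and $0$ otherwise. The $\xi_i$ are \iid\ with norm at most $s$.

On $G$, every error at depth $j$ has gauge at most $2^js$, and $[S-\widehat U-\widehat U']=[U-\widehat U]+[U'-\widehat U']$. So on $G$ the recursion for $v$ is the recursion \eqref{eq:psi}, applied to each coordinate of the $\xi_i$. By \eqref{eq:had},
\begin{equation}\label{eq:resid}
[U_b-\widehat U_b]-v_b=2^{-\hgt(b)/2}\sum_i(\mathsf H_\ell)_{ki}\,\xi_i\qquad\text{on }G,
\end{equation}
where $k$ is the index of $b$. Since $b$ contains a one, row $k$ is a unit vector whose entries sum to zero. The right side of \eqref{eq:resid} therefore has mean square norm at most $s^22^{-\hgt(b)}$. Rounding is correct when $G$ holds and this norm is below $1/2$. Chebyshev's inequality finishes the proof. \hfill$\blacksquare$

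\subsection{Complexity of the Decoder}\label{sec:complexity}
We complete the proof of Theorem \ref{thm:explicit}. Choose a finite set $F$ of atoms of $X$ so large that $p_1=\P(X\notin F)$ satisfies $z_{p_1}(a)<\eta_K/2$ for all words $a$ that occur in the definition of $\mathcal G_n$. This is possible because $p_1$ can be made arbitrarily close to $\rho(X)\le p$. Starting from $F$, the rule \eqref{eq:lists} produces lists of bounded size that can be used in the proof of Theorem \ref{thm:abs}. The decoder stores $F$ and, for each $a$, the number $s$ and a basis of $\Lambda$.

Every node of the tree carries the message $\psi$ of \eqref{eq:psi}. A node that is a prefix of a word in $\mathcal G_n$ also carries the message of its current stage: a list, a weighted estimate, or an estimate with a correction. The stage is determined by the prefix, and every message has bounded size.

The schedule is that of \cite{Arikan}. The call at a node $b$ of depth $j$ receives $2^{n-j}$ messages and pairs them. It computes the messages of $b0$ and obtains the sums $S$ from the call at $b0$. It then computes the messages of $b1$, obtains the values $U$ from the call at $b1$, and returns the values $U$ and $S-U$. A reserved leaf returns $\psi_b+2^{-\hgt(b)/2}y_k$, and a discarded leaf returns its estimate. By Proposition \ref{prop:tree} this is an SC decoder. It makes $N$ message updates per level.

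Each update costs $O(1)$ operations, apart from gauge tests, the map $[\cdot]$, and rounding. For the first two, tabulate and sort the elements of $\Lambda$ of gauge at most $2^{m^3}3^ms$, together with their coordinates, and put $[x]=0$ outside the table. The table has $2^{O(m^3)}=N^{o(1)}$ entries, so a binary search costs $O(m^3)$ operations. The corrections $v$ have norm $2^{O(m^3)}$, so rounding by bisection has the same cost. These steps occur only in the first $J+m+m^3$ levels. The total is $O(Nn+Nm^6)=O(N\log N)$. \hfill$\blacksquare$

\section{Conclusion and Future Works}\label{sec:concl}
The MAP error polarizes under the Hadamard transform for every real source. For nonconstant nonsingular sources, the threshold is the limit of lossless analog compression, and the error exponent agrees with that of binary polar codes up to second order. Explicit universal matrices and a decoder with $O(N\log N)$ real operations attain this performance.

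We have no single-letter formula for $\delta(X)$ when $X$ is singular. We have not determined the leading constant in Theorem \ref{thm:gap}, or which mixed sources with several atoms need an excess of order $N/\sqrt{\log N}$. Finally, the fast decoder relies on exact equality tests, so the question of robustness raised in \cite{Yuan} remains open.

\appendices

\section{Proof of Proposition \ref{prop:bec}}\label{app:bec}
One step multiplies the conditional mean of $\sqrt{z(1-z)}$ by
\[
\tfrac12\Big(\sqrt{z(1+z)}+\sqrt{(1-z)(2-z)}\Big)\le\sqrt3/2,
\]
by the Cauchy--Schwarz inequality. This is the first claim. Since $\P(z_\infty=0\,|\,B^i)=1-z_i$,
\[
\P(z_\infty=0,\ z_i>2^{-i/3})\le2^{i/6}\,\E\sqrt{z_i(1-z_i)}\le0.98^i .
\]
Fix $0<\theta<1-2\beta$, let $i=\lceil\theta n\rceil$, and put $b=B_{i+1}\cdots B_n$. By Proposition \ref{prop:kappa} and the Chernoff bound, $\kappa(b)\le i/3-1$ and $|b|\ge\beta n$ except with exponentially small probability. When these hold and $z_i\le2^{-i/3}$, \eqref{eq:kappa} gives $z_n\le2^{-2^{\beta n}}$.

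\section{Proof of Theorem \ref{thm:gap}, Part 1}\label{app:upper}
Following \cite{HAT,Yuan}, we use a nonnegative martingale whose steps are large while the MAP error is large. Our martingale is a mutual information, which stays finite for mixed sources. We need an entropy inequality of the type proved in \cite{HAT14} and \cite[Lemma VI.4]{Yuan}. The proof below uses Kendall's rank correlation.

\begin{lemma}\label{lem:epi}
If $P_{U|V}$ is almost surely discrete and $H(U|V)<\infty$, then
\[
H(U+U'|V,V')-H(U|V)\ge\Pe(\langle U|V\rangle)^2/16 .
\]
\end{lemma}
\begin{IEEEproof}
The left side equals $I(U;S|V,V')$. Condition on $V=v$ and $V'=v'$, and let $(\bar U,\bar U',\bar S)$ be a conditionally independent copy of $(U,U',S)$. Put
\[
\chi=\E[\sgn(U-\bar U)\sgn(S-\bar S)],\qquad\chi'=\E[\sgn(U'-\bar U')\sgn(S-\bar S)].
\]
The first expectation would vanish if the law of $(U,S)$ were replaced by the product of its marginals. Pinsker's inequality for two independent samples therefore gives $\chi\le2\sqrt{I(U;S|v,v')}$.

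The differences $\Delta=U-\bar U$ and $\Delta'=U'-\bar U'$ are independent and symmetric. Hence
\[
\chi+\chi'=\E|\sgn\Delta+\sgn\Delta'|=\P\big((\Delta,\Delta')\ne(0,0)\big)\ge1-\max_u\P(U=u|v).
\]
On averaging over $(v,v')$, $\chi$ and $\chi'$ have equal means. Jensen's inequality gives $\Pe(\langle U|V\rangle)\le4\sqrt{I(U;S|V,V')}$.
\end{IEEEproof}

\textbf{The martingale.} We may assume $\rho<1$. Let $H_d$ be the entropy of the normalized discrete part. Put $T=X$ if $X$ is an atom, and $T=*$ otherwise, so that $H(T)<\infty$. For $\langle X\rangle^b=\langle U_b|V_b\rangle$, let $\mathbf T$ collect the $2^{\ell(b)}$ corresponding copies of $T$, and define
\[
I(b):=H(\mathbf T|V_b)-H(\mathbf T|U_b,V_b)\ge0 .
\]
The chain rule gives $I(b0)+I(b1)=2I(b)$. Thus $I_j=I(B^j)$ is a nonnegative martingale with $I_{j+1}\le2I_j$ and $|I_{j+1}-I_j|=|I(B^j0)-I(B^j)|$.

For $\lambda>I_0$, let $\tau$ be the first time that $I_j\ge\lambda$. Then $\P(\tau<\infty)\le I_0/\lambda$ and $\E\sum_{j<\tau}(I_{j+1}-I_j)^2\le\sup_j\E I_{j\wedge\tau}^2\le2\lambda I_0$. This gives a case of Burkholder's inequality \cite{Burkholder}:
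\begin{equation}\label{eq:weak}
\P\Big(\sum_j(I_{j+1}-I_j)^2\ge\lambda^2\Big)\le3I_0/\lambda .
\end{equation}

\textbf{Its increments.} Define events by $E_\emptyset=\{T=*\}$, $E_{b0}=E_b\cup E_b'$ and $E_{b1}=E_b\cap E_b'$. Then $E_b$ depends only on the positions of the symbols $*$, and $\P(E_b)=z_\rho(b)$. Let $\widetilde U_\emptyset$ be $X$ off $E_\emptyset$ and $0$ on it. Let $\widetilde U_{b0}=\widetilde U_b+\widetilde U_b'$, and let $\widetilde U_{b1}$ be $\widetilde U_b$ off $E_b$ and $S_b-\widetilde U_b'$ on $E_b$. By induction, $\widetilde U_b$ is a function of $(\mathbf T,V_b)$ and equals $U_b$ off $E_b$. In particular, it is discrete given $V_b$, and
\[
\widetilde H(b):=H(\widetilde U_b|V_b)=H(\mathbf T|V_b)-H(\mathbf T|\widetilde U_b,V_b).
\]

Write $z=z_\rho(b)$. For $Z=U_b$ and for $Z=\widetilde U_b$,
\[
H(\mathbf T|Z,V_b)=H(\mathbf1_{E_b}|Z,V_b)+(1-z)H(\mathbf T|Z,V_b,E_b^c)+zH(\mathbf T|Z,V_b,E_b).
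\]
The middle term is the same for both choices. Revealing the positions of the symbols $*$ shows that $H(\mathbf T|E_b)\le2^{\ell(b)}(1+H_d)$. Therefore
\begin{equation}\label{eq:close}
|I(b)-\widetilde H(b)|\le h_2(z)+z\,2^{\ell(b)}(1+H_d).
\end{equation}
Lemma \ref{lem:epi} gives $\widetilde H(b0)-\widetilde H(b)\ge(Q(b)-z)^2/16$ whenever $Q(b)\ge z$. Put $z_j=z_\rho(B^j)$ and $\gamma=\eta_6^2/32$. Applying \eqref{eq:close} to $b$ and $b0$, we obtain for all large $j$
\begin{equation}\label{eq:step}
z_j\le4^{-j}\ \text{ and }\ Q_j>\eta_6\quad\Longrightarrow\quad|I_{j+1}-I_j|\ge\gamma .
\end{equation}

\textbf{A good time to start voting.} Let $\kappa_j=\kappa(B_{j+1}B_{j+2}\cdots)$. This sequence is stationary, with mean $2$ and finite variance. It satisfies $\kappa_j=1+\kappa_{j+1}$ if $B_{j+1}=0$, and $\kappa_j=\kappa_{j+1}/2$ otherwise. Hence $\mathrm{Cov}(\kappa_j,\kappa_{j+i})=(3/4)^i\,\mathrm{Var}(\kappa_0)$.

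Fix $0<\theta<1/2-\beta$, and let $w=\lfloor\theta n\rfloor$ and $\mathcal J=\{w,\dots,2w-1\}$. On $\{z_\infty=0\}$, outside an event of probability $O(1/\sqrt n)$, all of the following hold:
\begin{enumerate}
\item $z_j\le4^{-j}$ for all $j\in\mathcal J$, by Proposition \ref{prop:bec};
\item $\sum_j(I_{j+1}-I_j)^2<\gamma^2w/2$, by \eqref{eq:weak};
\item $\sum_{j\in\mathcal J}\kappa_j\le3w$, by Chebyshev's inequality;
\item $B_{2w+1}+\dots+B_n\ge\beta n$, by the Chernoff bound.
\end{enumerate}
By 1), 2) and \eqref{eq:step}, fewer than $w/2$ indices in $\mathcal J$ have $Q_j>\eta_6$. By 3), fewer than $w/2$ have $\kappa_j>6$. So some $j\in\mathcal J$ has $Q_j\le\eta_6$ and $\kappa_j\le6$. Now \eqref{eq:local} and 4) give $Q_n\le2^{-N^\beta}$. We have shown that
\[
\P(Q_n>2^{-N^\beta})\le\rho+O(1/\sqrt n).
\]
Apply this with a slightly larger $\beta$ and use \eqref{eq:union}.

\section{Proof of Theorem \ref{thm:gap}, Part 2}\label{app:lower}
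In both cases we write $X=\theta D+V$, with $\theta\ne0$ and $D\in\{0,\dots,2^l-1\}$.
\begin{itemize}
\item If $X$ is discrete with atoms $x_0\ne x_1$, take $l=1$, $D=\mathbf1_{\{X=x_1\}}$, $\theta=x_1-x_0$ and $V=X-\theta D$. Then $H(D|V)>0$.
\item Given $\rho\in(0,1)$, take $\theta=1$, an integer $l>4/(1-\rho)$, and $D$ uniform. Independently, let $V$ be $0$ with probability $1-\rho$ and standard Gaussian otherwise. Then $d(X)=\rho$ and $H(D|V)=l$.
\end{itemize}
Let $W=\langle D|V\rangle$. Let $q_n$ and $H_n$ be the MAP error and the conditional entropy of $W^{B^n}$, and let $z_n=z_\rho(B^n)$. By the chain rule, $H_n$ is a martingale. Revealing $\mathbf V$ cannot increase the MAP error, so Propositions \ref{prop:tree} and \ref{prop:rho} give
\begin{equation}\label{eq:max}
Q_n\ge\max(q_n,z_n).
\end{equation}

By \eqref{eq:had}, for the pair $W^b$ the difference $U_b-\psi_b$ has variance at most $2^{2l-2-\hgt(b)}$. Round $\psi_b+\E(U_b-\psi_b)$ to a nearest integer. Since $U_b$ is an integer, rounding at most doubles the error. We obtain an estimate with integer error $\xi$ and $\E\xi^2\le2^{2l-\hgt(b)}$.

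The geometric law maximizes entropy on the nonnegative integers for a given mean. Counting the sign separately, an integer variable with $\E|\xi|\le\mu$ thus has entropy at most
\[
g(\mu):=\log(1+\mu)+\mu\log(1+1/\mu)+\min(\mu,1)\le\log(1+\mu)+3 .
\]
Note that $g(1)=3$ and $g(\mu)\to0$ as $\mu\to0$.

Fix an integer $a\ge0$. Let $\tau$ be the first time that $\hgt(B^n)=2l+a$, and put $A_n=2l+a-\hgt(B^{n\wedge\tau})$. This is a simple random walk stopped at $0$. Hence $\P(\tau>n)=O(n^{-1/2})$, and
\begin{equation}\label{eq:walk}
\E A_n=A_0,\qquad\E A_n^2=A_0^2+\E(n\wedge\tau)=O(\sqrt n).
\end{equation}
At time $\tau$ we have $\E|\xi|\le\E\xi^2\le2^{-a}$, so $H_\tau\le g(2^{-a})$. Before $\tau$ we have $\E|\xi|\le2^{A_n/2}$. Conditioning on whether the MAP estimate is correct then gives
\[
H_n\le1+q_n\big(\log(1+2^{A_n/2}/q_n)+3\big)\le6+q_nA_n/2 .
\]
From $H_0=\E H_{n\wedge\tau}$ we conclude that
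\begin{equation}\label{eq:qa}
\liminf_n\E[q_nA_n]\ge2\big(H(D|V)-g(2^{-a})\big).
\end{equation}

The martingales $z_j$ and $A_j$ have increments of size $z_j(1-z_j)$ and at most $1$. By Proposition \ref{prop:bec},
\[
\E[z_nA_n]\le\rho A_0+\sum_{j\ge0}\tfrac14(\sqrt3/2)^j\le\rho A_0+2 .
\]
In the discrete case $z_n=0$, and we choose $a$ so that the right side of \eqref{eq:qa} is positive. In the mixed case we choose $a=0$, and then $\liminf_n\E[(q_n-z_n)A_n]\ge2(1-\rho)l-8>0$. In both cases there is $\gamma>0$ with $\E[(q_n-z_n)A_n]\ge2\gamma$ for large $n$.

Let $c=\min(\gamma/A_0,1/3)$. Then $\E[A_n\mathbf1_{\{q_n-z_n>c\}}]\ge\gamma$. By the Cauchy--Schwarz inequality and \eqref{eq:walk}, $\P(q_n-z_n>c)\ge c_1/\sqrt n$ for some $c_1>0$. Also,
\[
\rho=\E z_n\le\P(z_n\ge1-c)+c^{-1/2}\,\E\sqrt{z_n(1-z_n)},
\]
and the last term is exponentially small. The events $\{q_n-z_n>c\}$ and $\{z_n\ge1-c\}$ are disjoint, and by \eqref{eq:max} each implies $Q_n>c$. Thus $\P(Q_n>c)\ge\rho+c_1/(2\sqrt n)$ for large $n$. By \eqref{eq:union}, all these indices must be reserved if $P_e\le c$. Decreasing $c$ gives \eqref{eq:gaplower}.

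\section{Proof of Theorem \ref{thm:gap}, Part 3}\label{app:sparse}
If there is no atom, then $\rho=1$ and the claims are trivial. Otherwise translate $X$ so that the atom is $0$, which leaves every $Q(b)$ unchanged. Apply \eqref{eq:lists} starting from the list $(0)$. The list at a word $a$ has miss probability at most $z_\rho(a)$, and its entries are linear forms in the $X_i$.

A linear form in the $X_i$ has no atom other than $0$. Indeed, once we condition on which $X_i$ vanish, it is either identically zero or has an independent nonatomic summand. Lemma \ref{lem:int} therefore gives $Q(a1)\le2z_\rho(a)$.

If $b=a10^j$, then $Q(b)\le2^{j+1}z_\rho(a)$ by the union bound, and $z_\rho(b)\ge z_\rho(a)^2$. Hence $Q(b)\le N\sqrt{z_\rho(b)}$. If $b=0^n$, the estimate $0$ shows that $Q(b)\le z_\rho(b)$. The bound on $M_n$ follows from \eqref{eq:union} and Proposition \ref{prop:bec}, applied with a slightly larger $\beta$.

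\begin{thebibliography}{99}
\bibitem{WV} Y. Wu and S. Verd\'u, ``R\'enyi information dimension: Fundamental limits of almost lossless analog compression,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 8, pp. 3721--3748, 2010.
\bibitem{Renyi} A. R\'enyi, ``On the dimension and entropy of probability distributions,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol. 10, pp. 193--215, 1959.
\bibitem{DJM} D. L. Donoho, A. Javanmard, and A. Montanari, ``Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 11, 2013.
\bibitem{Arikan} E. Ar\i kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 7, 2009.
\bibitem{HAT} S. Haghighatshoar, E. Abbe, and E. Telatar, ``Adaptive sensing using deterministic partial Hadamard matrices,'' in \emph{Proc. IEEE ISIT}, 2012, arXiv:1202.6555.
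\bibitem{HA} S. Haghighatshoar and E. Abbe, ``Polarization of the R\'enyi information dimension with applications to compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 11, 2017.
\bibitem{LMK} L. Li, H. Mahdavifar, and I. Kang, ``A structured construction of optimal measurement matrix for noiseless compressed sensing via analog polarization,'' arXiv:1212.5577, 2012.
\bibitem{Yuan} S. Yuan, L. Yao, Y. Li, H. Zhang, J. Wang, W. Tong, and Z. Ma, ``Achieving the fundamental limit of lossless analog compression via polarization,'' arXiv:2312.06200, 2023.
\bibitem{MYYZ} Z.-M. Ma, L.-Q. Yao, S. Yuan, and H.-Z. Zhang, ``Entropic conditional central limit theorem and Hadamard compression,'' arXiv:2401.11383, 2024.
\bibitem{SIF} Y. Sakai, K. Iwata, and H. Fujisaki, ``Countably infinite multilevel source polarization for non-stationary erasure distributions,'' arXiv:1904.11721, 2019.
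\bibitem{SGKW} S. M. Sriramu, L. Gavalakis, I. Kontoyiannis, and A. B. Wagner, ``Polarization on bounded Euclidean spaces and more general compact groups,'' arXiv:2610.32760, 2026.
\bibitem{AT} E. Ar\i kan and E. Telatar, ``On the rate of channel polarization,'' in \emph{Proc. IEEE ISIT}, 2009, arXiv:0807.3806.
\bibitem{HMTU} S. H. Hassani, R. Mori, T. Tanaka, and R. Urbanke, ``Rate-dependent analysis of the asymptotic behavior of channel polarization,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 4, 2013.
\bibitem{Kallenberg} O. Kallenberg, \emph{Random Measures, Theory and Applications}. Springer, 2017.
\bibitem{GX} V. Guruswami and P. Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 1, 2015.
\bibitem{Mathe} A. M\'ath\'e, ``Sets of large dimension not containing polynomial configurations,'' \emph{Adv. Math.}, vol. 316, 2017.
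\bibitem{BM} R. S. Boyer and J S. Moore, ``MJRTY---a fast majority vote algorithm,'' in \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}. Kluwer, 1991.
\bibitem{CTS} N. Chisnevski, I. Tal, and S. Shamai, ``An analytical study of the min-sum approximation for polar codes,'' arXiv:2501.13092, 2025.
\bibitem{HAT14} S. Haghighatshoar, E. Abbe, and E. Telatar, ``A new entropy power inequality for integer-valued random variables,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 7, 2014.
\bibitem{Burkholder} D. L. Burkholder, ``Martingale transforms,'' \emph{Ann. Math. Statist.}, vol. 37, pp. 1494--1504, 1966.
\end{thebibliography}
\end{document}
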